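\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}

\title{Scarcity of stable solutions and uniform bounds on the number of preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(u)=-\Delta u-f(u)$, where $f$ is uniformly analytic and dissipative, for instance a polynomial of odd degree at least three with negative leading coefficient. We prove that the number of stable solutions of $F(u)=g$ is bounded by a constant independent of $g$. For such polynomials and Dirichlet conditions, the constant depends on the domain only through its dimension and volume. If $f'$ does not exceed the second eigenvalue, the total number of solutions is also bounded. On balls of dimension at least two this condition is necessary, while on an interval it can be dropped.
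\end{abstract}

\noindent{\bf MSC-class:} 35J61, 35B35, 35B32, 47H07.

\bigskip

The Ambrosetti-Prodi theorem \cite{AP} counts the solutions of a nonlinear elliptic equation for all right hand sides at once. This paper asks how much of that uniformity survives when no global normal form is available.

On a bounded domain $\Omega\subset\RR^n$, consider
\[ F(u)=-\Delta u-f(u) \]
with Dirichlet conditions ($\partial\Omega$ arbitrary), Neumann conditions ($\partial\Omega$ smooth) or periodic conditions ($\Omega$ a flat torus). Let $\mu_1<\mu_2\le\cdots$ be the eigenvalues of $-\Delta$. By a solution of $F(u)=g$, for $g\in L^\infty$, we mean a bounded weak solution, so the usual H\"older setting is included. A solution is {\it stable} if the smallest eigenvalue of $DF(u)=-\Delta-f'(u)$ is nonnegative. Set
\[ N(f)=\sup_g\ \#F^{-1}(g),\qquad N_s(f)=\sup_g\ \#\{u\in F^{-1}(g):u \hbox{ is stable}\}. \]

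For a strictly convex $f$ whose derivative crosses only $\mu_1$, the map $F$ is a global fold and $N(f)=2$ (\cite{AP}, \cite{BP}). Calanchi, Tomei and Zaccur \cite{CTZ} showed that, generically, loss of convexity produces cusps and points with four preimages. Does anything limit the number of preimages once $F$ is not a fold? This is an elliptic analogue of the finiteness part of Hilbert's sixteenth problem. Its standard test case is the cubic, for which the following is known.

\begin{theo*}[Church-Dancer-Timourian \cite{CDT}, Ruf \cite{R1}]
Let $f(u)=\lambda u-u^3$, with Dirichlet or Neumann conditions on a smooth domain. There is $\epsilon>0$ such that, for $\lambda<\mu_1+\epsilon$ and H\"older continuous $g$, the equation $F(u)=g$ has at most three solutions.
\end{theo*}

For larger $\lambda$, Ruf found five solutions and butterflies (\cite{R2}, \cite{R3}). To our knowledge, no upper bound was known beyond the range in which there are at most three solutions. Nor is one to be expected on general grounds: the number of isolated periodic solutions of a scalar cubic differential equation with arbitrary periodic coefficients is unbounded \cite{LN}.

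We make two hypotheses on $f:\RR\to\RR$.
\begin{itemize}
\item[(1)] (uniform analyticity) There are $\rho_0,C_1>0$ such that $f$ extends holomorphically to the strip $|\operatorname{Im}z|<\rho_0$ and
\[ |f'(s+z)|\le C_1\,(1+|f'(s)|)\quad\hbox{for } s\in\RR,\ |z|<\rho_0 ; \]
\item[(2)] (dissipativity) There are $a<\mu_1$ and $C_0>0$ such that
\[ f(s+t)-f(s)\le a\,t+C_0\quad\hbox{for } s\in\RR,\ t\ge0 . \]
\end{itemize}
They hold, with any $a$, for polynomials of odd degree at least three with negative leading coefficient, and for $\lambda u-\sinh u$. For Dirichlet conditions they hold with $a=0$ for $\lambda\sin u$ and $\lambda\tanh u$. Hypothesis (2) leaves out the Ambrosetti-Prodi nonlinearities, but $f'$ may cross any finite number of eigenvalues.

\begin{theo}\label{th:stable}
Suppose $(1)$ and $(2)$. Then $N_s(f)<\infty$. For Dirichlet conditions, if $(2)$ holds with $a=0$, then $N_s(f)$ is bounded in terms of $f$, $n$ and an upper bound for the volume of $\Omega$.
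\end{theo}

Thus a forced Allen-Cahn equation in a given volume has a bounded number of stable states, whatever the forcing and the shape of the domain. The proof uses only the equation for the difference of two solutions, so the bound also holds for inhomogeneous boundary data. It does not use self-adjointness, and Theorem \ref{th:general} below covers elliptic operators with drift and periodic parabolic operators.

The theorem fails for smooth $f$: if $f(s)=\mu_1s$ near zero, small multiples of the first eigenfunction are stable preimages of $0$. The example $f(s)=\mu_1 s$ also shows that $a=\mu_1$ cannot be allowed in (2).

\begin{theo}\label{th:all}
Suppose $(1)$ and $(2)$. If $f'\le\mu_2$, then
\[ N(f)\le 2N_s(f)+1<\infty. \]
If instead $f'(s)>\mu_2$ for some $s$, and $\Omega$ is a ball in dimension $n\ge2$ with Dirichlet or Neumann conditions, then some radial $g$ has a continuum of preimages.
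\end{theo}

\begin{theo}\label{th:interval}
Suppose $(1)$ and $(2)$, and let $\Omega$ be an interval with Dirichlet or Neumann conditions. Then $N(f)<\infty$.
\end{theo}

For the cubic, then, the number of solutions is bounded on every domain if $\lambda\le\mu_2$. On a ball of dimension $n\ge2$ it is bounded exactly for these $\lambda$, and on an interval for all $\lambda$. Superlinear nonlinearities behave differently even on an interval \cite{RS}. Whenever $N(f)$ is finite, so is the largest order of a Morin singularity of $F$, since a singularity of order $k$ yields points with $k+1$ preimages.

Our bounds are not effective, and we do not determine the threshold for $N(f)<\infty$ on a general domain. The bound in Theorem \ref{th:stable}, whose proof does not need $\Omega$ to be connected, must grow at least exponentially with the volume. Indeed, on $k$ disjoint balls with first eigenvalue below $\lambda$, the unforced cubic has $2^k$ stable solutions.

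\medskip
For a {\it single} equation, finiteness arguments based on analyticity are classical. An analytic arc of stable solutions moves monotonically, so it can neither stop nor close up, and a priori bounds exclude it. This idea appears in Tomi's work on minimal disks \cite{T} and in the theory of monotone systems (\cite{JY}, \cite{H}); see \cite{BM} for ordinary differential equations. Passing from local finiteness to uniform bounds over a {\it compact} family is a standard strategy for limit cycles \cite{Ro}.

Our family is far from compact. As $g$ varies, $f'(u)$ may oscillate or tend to $-\infty$ on wild sets, and the domain may degenerate. Even linear problems then have limits involving measures \cite{DM}, and the maximum principle loses its strong form. We do not identify the limit as a differential equation. We rewrite the problem so that all its ingredients are bounded in the sup norm, and take an ultraproduct. The limit is an analytic Hammerstein equation on a compact space, for which we prove that stable solutions are isolated even among {\it complex} solutions. Rouch\'e's theorem brings this information back.

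\section{Proof of Theorem \ref{th:stable}}

Section \ref{sec:adm} states a more general result, and Section \ref{sec:ham} converts the equation into a fixed point problem with uniform bounds. Sections \ref{sec:sys} and \ref{sec:iso} study abstract problems obeying these bounds. The limit is taken in Section \ref{sec:lim} and solutions are counted in Section \ref{sec:count}.

Function spaces are complex, $\|\cdot\|$ is the sup norm or the associated operator norm, and $r(T)$ is the spectral radius of $T$. An operator is {\it positive} if it preserves nonnegative functions. In a product of operators, a function stands for multiplication by it.

\subsection{Admissible operators}\label{sec:adm}

An operator $A:D(A)\subset L^\infty\to L^\infty$, on some measure space, is {\it admissible} if the following holds. For every bounded $W\ge0$, the map $A+W$ is bijective, its inverse $R_W$ is positive, and $R_W(W)\le1$. The identity
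\begin{equation}\label{eq:res}
R_W-R_{W'}=R_W\,(W'-W)\,R_{W'}
\end{equation}
gives $0\le R_{W'}\le R_W$ for $W'\ge W$.

A family $\mathcal A$ of admissible operators is {\it uniform} for a number $a\ge0$ if
\begin{itemize}
\item[(U1)] for each $\epsilon>0$ there is $k$ such that, for all $A\in\mathcal A$, the image of the unit ball under $R_0$ is covered by $k$ balls of radius $\epsilon$;
\item[(U2)] there are $a_1>a$ and $E$ with $\sum_{k\ge0}a_1^k\|R_0^{k+1}\|\le E$ for all $A\in\mathcal A$.
\end{itemize}
A single admissible operator is uniform if $R_0$ is compact and $a\,r(R_0)<1$.

For $A\in\mathcal A$ and an arbitrary real $u\in L^\infty$, we consider the real solutions of
\begin{equation}\label{eq:diff}
Av=f(u+v)-f(u),\qquad v\in D(A).
\end{equation}
Call $u$ {\it stable} if there are no $\epsilon>0$ and nonzero $\phi\ge0$ in $D(A)$ with $(A-f'(u))\phi\le-\epsilon\phi$. A solution $v$ is stable if $u+v$ is. If $v_0$ is a solution, replacing $u$ by $u+v_0$ just translates the solution set by $-v_0$.

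\begin{theo}\label{th:general}
Let $f$ satisfy $(1)$ and the inequality in $(2)$ for some $a\ge0$, and let $\mathcal A$ be uniform for $a$. Then the number of stable solutions of \eqref{eq:diff} is bounded independently of $A\in\mathcal A$ and $u$.
\end{theo}

\begin{prop}\label{prop:lap}
A Dirichlet Laplacian is admissible, and uniform for every $a\in[0,\mu_1)$. The family of Dirichlet Laplacians on bounded open subsets of $\RR^n$ with volume at most $\mathcal V$ is uniform for $a=0$. For Neumann or periodic conditions and $c>0$, the operator $-\Delta+c$ is admissible and uniform for $a=0$.
\end{prop}

The proof is in Section \ref{app:lap}. Theorem \ref{th:stable} follows from these two statements. Fix a solution $u$ of $F(u)=g$; the others are $u+v$, where $v$ solves \eqref{eq:diff}. For Dirichlet conditions take $A=-\Delta$ and replace $a$ by $\max(a,0)$. Otherwise $a<\mu_1=0$, and we take $A=-\Delta-a$ and replace $f(s)$ by $f(s)-as$. Multiplying by $\phi$ and integrating shows that a stable solution is also stable in the sense just defined.

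On a smooth domain with Dirichlet conditions, the maximum principle and $L^p$ estimates also give admissibility and compactness for $-\Delta+b\cdot\nabla$ with $b$ bounded, and for $\partial_t-\Delta$ on functions periodic in time. So Theorem \ref{th:general} applies to these operators too.

\subsection{An equation with uniformly bounded coefficients}\label{sec:ham}

From now on, constants do not depend on $A\in\mathcal A$ or on $u$.

First, $f'$ is bounded above. If $f'(s)>C_1$, then (1) and continuity give $f'\ge f'(s)/C_1-1$ on $[s,s+\rho_0)$, and (2) bounds this number. Fix $M\ge0$ with $f'\le M$ and set
\[ \kappa=M+1,\qquad Q=\kappa-f',\qquad B=C_0E+1, \]
so that $Q\ge1$ on $\RR$.

\begin{lemma}\label{lem:apriori}
Every real solution of \eqref{eq:diff} satisfies $\|v\|\le B-1$.
\end{lemma}

\begin{proof}
Write $f(u+v)-f(u)=qv$ with $q$ bounded, and take a constant $c>\|q\|$. Then $v=R_c((c+q)v)$, and $q|v|\le a|v|+C_0$ by (2). Hence
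\[ |v|\le y:=R_c(c|v|+a|v|+C_0). \]
So $Ay\le ay+C_0$, and $y\le R_0(ay+C_0)$. Iterate and use (U2).
\end{proof}

Let $\Rec$ be the rectangle $|\operatorname{Re}z|<B$, $|\operatorname{Im}z|<\rho_0/2$, and let $\Rec'$ be a slightly larger open rectangle. On $\RR$, the functions $Q$ and $1+|f'|$ are comparable. Repeated use of (1) therefore gives $\Lambda\ge1$ with $|Q(s+z)|\le\Lambda Q(s)$ for $s\in\RR$, $z\in\Rec'$. In particular,
\begin{equation}\label{eq:harnack}
\Lambda^{-1}Q(s)\le Q(s+t)\le\Lambda Q(s)\quad\hbox{for real } |t|\le B.
\end{equation}
Define
\[ V=2\Lambda Q(u),\qquad \omega=1/V,\qquad P=R_V V, \]
\[ G(x,z)=z+\omega(x)\big(f(u(x)+z)-f(u(x))\big). \]
Adding $Vv$ to both sides converts \eqref{eq:diff} into
\[ v=\TT(v):=P\big(G(\cdot,v)\big). \]
There is no uniform bound on $V$, but there are uniform bounds on $P$ and $G$. Write $\gamma(t)=\min(C_0,M|t|)$.

\begin{lemma}\label{lem:abc}
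There is a constant $\delta\in(0,1/2]$ for which the following hold.
\begin{itemize}
\item[(a)] $G$ is holomorphic in $z\in\Rec'$, bounded by a constant, and $G(\cdot,0)=0$. For real $|t|\le B$, $G(\cdot,t)$ is real and $1/2\le G_z(\cdot,t)-\kappa\omega\le1-\delta$.
\item[(b)] For real $|t|\le B$, $\ |G(\cdot,t)|\le(1-\delta)|t|+\omega\,(a_1|t|+\gamma(t))$.
\item[(c)] $P$ is positive, $\|P\|\le1$, and $S=(I-(1-\delta)P)^{-1}P\omega$ satisfies $\sum_{k\ge0}a_1^k\|S^{k+1}\|\le E$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $G_z-\kappa\omega=1-\omega\,Q(u+z)$. With \eqref{eq:harnack}, this gives (a) for any $\delta\le\delta_0=1/(2\Lambda^2)$. In particular $G(\cdot,t)$ has the sign of $t$, and from (a) and (2) respectively,
\[ |G|\le(1-\delta_0)|t|+\kappa\omega|t|,\qquad |G|\le|t|+\omega\,(a|t|+\gamma(t)). \]
Take $\theta\in(0,1)$ with $\theta\kappa+(1-\theta)a\le a_1$. Averaging the inequalities with weights $\theta$ and $1-\theta$ gives (b) for $\delta=\theta\delta_0$.

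Admissibility gives $P\ge0$ and $P1\le1$. By \eqref{eq:res}, $S=R_{\delta V}\le R_0$, and (c) follows from (U2).
\end{proof}

\subsection{Systems and their pieces}\label{sec:sys}

A {\it system} on a locally compact Hausdorff space $U$ consists of an operator $P$ on $C_0(U)$, a bounded continuous $\omega\ge0$ and a continuous $G:U\times\Rec'\to\CC$ which satisfy (a), (b), (c) and
\begin{itemize}
\item[(d)] $P\omega$ is compact.
\end{itemize}
The map $\TT(w)=P(G(\cdot,w))$ is holomorphic on the open set of $w\in C_0(U)$ with values in a compact subset of $\Rec$. Its derivative is $T_w=P\,G_z(\cdot,w)$, and $\TT(0)=0$. A fixed point is {\it isolated} if it is isolated among all complex fixed points.

\begin{lemma}\label{lem:basic}
Let $w$ be real, $\|w\|<B$. Then $T_w\ge P/2$. For $|\zeta|>1-\delta$, the operator $\zeta-T_w$ is Fredholm of index zero, and in this region the spectrum of $T_w$ consists of isolated eigenvalues of finite algebraic multiplicity.

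The real fixed points of $\TT$ have norm at most $B-1$ and form a compact set.
\end{lemma}

\begin{proof}
By (a), $T_w\ge P/2$, and $T_w$ is the sum of $\kappa P\omega$ and an operator of norm at most $1-\delta$. The spectral statements follow from (d) and the analytic Fredholm theorem.

For a real fixed point, (b) gives $|w|\le(1-\delta)P|w|+P\omega\,(a_1|w|+\gamma(w))$. Hence $|w|\le S(a_1|w|+\gamma(w))$, and iteration gives $\|w\|\le C_0E=B-1$. So the set of real fixed points is closed and bounded. For two of them, (a) gives
\[ \delta\,\|w-w'\|\le\kappa\,\|P\omega\,(w-w')\|, \]
and compactness follows from (d).
\end{proof}

For an open set $O\subset U$, we identify $C_0(O)$ with the functions vanishing off $O$, so that $C_0(U)/C_0(O)=C_0(U\setminus O)$ isometrically. Call $O$ {\it invariant} if $P$ preserves $C_0(O)$. Then $P$ induces positive operators on $C_0(O)$ and $C_0(U\setminus O)$. Passing to induced operators preserves compactness and does not increase norms. Restricting $\omega$ and $G$, we thus obtain systems on $O$ and on $U\setminus O$.

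A {\it piece} of a system is any system obtained from it by finitely many such steps. A system is {\it irreducible} if its only invariant sets are $\emptyset$ and $U$. Let $\nu(U)\ge0$ be the algebraic multiplicity of $1$ as an eigenvalue of $T_0$.

\begin{lemma}\label{lem:split}
If $O$ is invariant, then $\nu(U)=\nu(O)+\nu(U\setminus O)$. If $0$ is not isolated for the system on $U$, then it is not isolated for at least one of the systems on $O$ and $U\setminus O$.
\end{lemma}

\begin{proof}
The resolvent of $T_0$ preserves $C_0(O)$ for large $|\zeta|$. By Lemma \ref{lem:basic} and analytic continuation, it does so on a small circle around $1$. The Riesz projection at $1$ therefore preserves $C_0(O)$, and it induces the Riesz projections of the subspace and of the quotient. Their ranks add up.

Let $w^k\to0$ be nonzero fixed points. Their restrictions to $U\setminus O$ are fixed points of the system there. Either infinitely many restrictions are nonzero, or $w^k\in C_0(O)$ for large $k$.
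\end{proof}

The next lemma is standard Perron-Frobenius theory (\cite{S}, Chapter V).

\begin{lemma}\label{lem:PF}
Let $w$ be real, $\|w\|<B$, and suppose $r=r(T_w)>1-\delta$. There are a nonzero $\phi\ge0$ in $C_0(U)$ and a nonzero finite positive measure $\ell$ with $T_w\phi=r\phi$ and $T_w^*\ell=r\ell$. The sets $\{\phi>0\}$ and $U\setminus\supp\ell$ are invariant. If the system is irreducible, then $\phi>0$ everywhere and $r$ is algebraically simple.
\end{lemma}

\begin{proof}
The spectral radius of a positive operator on a Banach lattice belongs to its spectrum \cite{S}. Here it is a pole of the resolvent. The leading Laurent coefficient is a nonzero positive operator, which provides $\phi$ and $\ell$.

If $y$ has compact support in $\{\phi>0\}$, then $|y|\le C\phi$ and $|Py|\le2Cr\phi$. If $y$ vanishes on $\supp\ell$, then $\ell(|Py|)\le2r\,\ell(|y|)=0$. So both sets are invariant.

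In the irreducible case, it follows that every nonnegative eigenvector for $r$ is strictly positive, and that $\supp\ell=U$. Let $y$ be a real eigenvector for $r$. The functions $T_wy^\pm-ry^\pm$ are nonnegative and annihilated by $\ell$, so they vanish. Hence $y$ has no zeros, and the eigenspace is one dimensional. Finally, $\ell(\phi)>0$ excludes a Jordan block.
\end{proof}

\subsection{Stable fixed points are isolated}\label{sec:iso}

We need a local version of the fibers and heights of \cite{BP} and \cite{CTZ}.

\begin{lemma}\label{lem:arc}
Let $w_*$ be a real fixed point which is not isolated. Suppose that no nonzero element of $\ker(I-T_{w_*})$ vanishes at the point $p\in U$. Then there is a continuous arc $w(t)$, $|t|<\epsilon$, of nonisolated real fixed points with $w(0)=w_*$ and $w(t)(p)=w_*(p)+t$.
\end{lemma}

\begin{proof}
The kernel is nontrivial by the inverse function theorem, so it is one dimensional. Take a real $e$ outside the range of $I-T_{w_*}$. The holomorphic map $(w,h)\mapsto(w-\TT(w)-he,\ w(p))$ has invertible derivative at $(w_*,0)$. Hence there are holomorphic $w(t)$ and $h(t)$, real for real $t$, with
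\[ w(t)-\TT(w(t))=h(t)\,e,\qquad w(t)(p)=w_*(p)+t. \]
The fixed points near $w_*$ are the points $w(t)$ with $h(t)=0$. These zeros of $h$ accumulate at $0$, so $h\equiv0$.
\end{proof}

\begin{prop}\label{prop:iso}
If a system satisfies $r(T_0)\le1$, then the fixed point $0$ is isolated.
\end{prop}

\begin{proof}
Suppose not. We first pass to an irreducible piece, as in the Frobenius normal form of a nonnegative matrix.

Among the pieces in which $0$ is not isolated, call {\it minimal} those with smallest $\nu$. On a minimal piece $\nu\ge1$, by the inverse function theorem. The bound $r(T_0)\le1$ is inherited by pieces, so $r(T_0)=1$. Lemma \ref{lem:split} implies:
\begin{quote}
$(*)$ If a minimal piece is split by an invariant set, exactly one of the two parts has $\nu\ge1$, and this part is again minimal.
\end{quote}

Start with a minimal piece and take $\phi$ from Lemma \ref{lem:PF} for $T_0$. The invariant set $\{\phi>0\}$ carries the eigenvector $\phi$, so it is minimal by $(*)$. On this new piece, take $\ell$ from Lemma \ref{lem:PF}. The part $U=\supp\ell$ carries the dual eigenvector $\ell$, so it is also minimal.

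On $U$, the operator $T_0$ has a strictly positive fixed vector and an invariant measure of full support. Suppose $O\ne\emptyset,U$ is invariant. Restricting $\ell$ to $O$ gives $\nu(O)\ge1$, and restricting $\phi$ to $U\setminus O$ gives $\nu(U\setminus O)\ge1$. This contradicts $(*)$, so the system on $U$ is irreducible.

Let $\mathcal D$ be the set of real fixed points $w$ of this system which are not isolated and satisfy $r(T_w)\le1$. It contains $0$. Nonisolation is a closed condition. So is $r(T_w)\le1$, since an isolated point of the spectrum outside the unit disk persists under small perturbations. By Lemma \ref{lem:basic}, $\mathcal D$ is compact. Fix $p\in U$ and let $w_*$ maximize $w(p)$ over $\mathcal D$.

At a nonisolated fixed point, $1$ is an eigenvalue of the derivative. Thus $r(T_{w_*})=1$, and by Lemma \ref{lem:PF} this eigenvalue is algebraically simple, with an eigenvector that is positive at $p$. Let $w(t)$ be the arc given by Lemma \ref{lem:arc}.

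For small $t$, the operator $T_{w(t)}$ has exactly one spectral point in a small fixed disk centered at $1$, and no real spectrum to the right of this disk. That spectral point is $1$, because $w(t)$ is not isolated. Since $r(T_{w(t)})$ belongs to the spectrum, it equals $1$. So $w(t)\in\mathcal D$, and for $t>0$ this contradicts the choice of $w_*$.
\end{proof}

\subsection{The limit system}\label{sec:lim}

Take any sequence $(A_m,u_m)$, with $A_m\in\mathcal A$ acting on $L^\infty(\Omega_m)$. Let $V_m,\omega_m,P_m,G_m,\TT_m$ be as in Section \ref{sec:ham}. Fix a free ultrafilter $\UU$ on the positive integers. Limits in $m$ are taken along $\UU$, and {\it almost all} $m$ means all $m$ in some set of $\UU$.

The ultraproduct $X$ (see \cite{He}) is the space of bounded sequences $w_m\in L^\infty(\Omega_m)$, modulo those with $\lim\|w_m\|=0$. The class $[w_m]$ has norm $\lim\|w_m\|$. This is a commutative unital $C^*$-algebra, so $X=C(K)$ for a compact Hausdorff space $K$. Its nonnegative elements are those with nonnegative representatives.

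A bounded sequence of operators $L_m$ defines an operator $[L_m]$ on $X$ of norm $\lim\|L_m\|$, which is positive if the $L_m$ are. If $[L_m]$ is bounded below, then the $L_m$ are uniformly bounded below for almost all $m$.

Set $P=[P_m]$, $\omega=[\omega_m]$ and $G(\cdot,z)=[G_m(\cdot,z)]$. By the Cauchy estimates, $G$ is continuous on $K\times\Rec'$ and holomorphic in $z$. If the $w_m$ take values in a fixed compact subset of $\Rec$, then
\[ G_m(\cdot,w_m)=\frac1{2\pi i}\int_{\partial\Rec}\frac{G_m(\cdot,z)}{z-w_m}\,dz . \]
The integrands are equicontinuous in $z$, so $[G_m(\cdot,w_m)]=G(\cdot,[w_m])$, and similarly for $G_z$. In particular, $\TT([w_m])=[\TT_m(w_m)]$.

\begin{prop}\label{prop:limit}
$(P,\omega,G)$ is a system on $K$. If all $u_m$ are stable, then $r(T_0)\le1$.
\end{prop}

\begin{proof}
Properties (a), (b) and (c) pass to the limit. For (d), let $R$ be the class of the operators $A_m^{-1}$. It is compact: the $k$ centers provided by (U1) define $k$ points of $X$, and a choice among finitely many centers is constant for almost all $m$.

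For $c>0$, let $Y=[(A_m+V_m+c)^{-1}]$. Then $0\le Y\le R$, and $\|Y\|\le1/c$ by admissibility. A positive operator on a Banach lattice which is dominated by a compact operator has compact cube \cite{AB}, so $Y^3$ is compact. Since $P\omega=[(A_m+V_m)^{-1}]$, three applications of \eqref{eq:res} give
\[ P\omega=Y+cY^2+c^2Y^3+c^3Y^3P\omega . \]
Thus $P\omega$ is within $2/c$ of a compact operator for every $c$, which proves (d).

Now let the $u_m$ be stable. We have $T_0=[L_m]$, where
\[ L_m=(A_m+V_m)^{-1}(V_m+f'(u_m)),\qquad V_m+f'(u_m)\ge V_m/2\ge1. \]
Each $L_m$ is positive, and it is compact by (U1) and \eqref{eq:res}. Suppose $r_m=r(L_m)>1$. The Krein-Rutman theorem gives an eigenvector $\phi\ge0$ for $r_m$, and
\[ (A_m-f'(u_m))\phi=-(1-r_m^{-1})(V_m+f'(u_m))\phi\le-(1-r_m^{-1})\phi, \]
contrary to stability. So $r(L_m)\le1$.

Suppose $r=r(T_0)>1$. By Lemma \ref{lem:basic}, some $\zeta\in(1,r)$ is not in the spectrum of $T_0$. The operators $(\zeta-L_m)^{-1}$ are positive, and uniformly bounded for almost all $m$. Hence $(\zeta-T_0)^{-1}$ is positive. But it takes the eigenvector $\phi\ge0$ of Lemma \ref{lem:PF} to $\phi/(\zeta-r)$, a contradiction.
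\end{proof}

\subsection{Counting}\label{sec:count}

\begin{lemma}\label{lem:rouche}
Suppose that $0$ is isolated for the limit system of $(A_m,u_m)$. Then there is $k$ such that, for almost all $m$, equation \eqref{eq:diff} for $(A_m,u_m)$ has at most $k$ solutions of norm less than $1/k$.
\end{lemma}

The proof, a Lyapunov-Schmidt reduction followed by Rouch\'e's theorem, is in Section \ref{app:rouche}.

\begin{prop}\label{prop:count}
If $0$ is isolated for the limit system of every sequence $(A_m,u_m)$ with stable $u_m$, then the number of stable solutions of \eqref{eq:diff} is bounded independently of $A$ and $u$. The same holds with the word ``stable'' deleted in both places.
\end{prop}

\begin{proof}
There is $k$ such that, for all $A$ and all stable $u$, equation \eqref{eq:diff} has at most $k$ solutions of norm less than $1/k$. Otherwise we could choose $(A_m,u_m)$ with more than $m$ solutions of norm less than $1/m$, contradicting Lemma \ref{lem:rouche}. Changing the base point, every stable solution of \eqref{eq:diff} has at most $k$ solutions at distance less than $1/k$.

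There is also $k'$ such that no equation \eqref{eq:diff} has more than $k'$ solutions at mutual distances at least $1/k$. Otherwise choose $(A_m,u_m)$ with $m$ such solutions $v_m^1,\dots,v_m^m$, and set $v_m^j=0$ for $j>m$. By Lemma \ref{lem:apriori}, the classes $w^j=[v_m^j]$ are real fixed points of the limit system. They form an infinite set with mutual distances at least $1/k$, contradicting Lemma \ref{lem:basic}.

Taking a maximal $1/k$-separated set of stable solutions, we see that there are at most $kk'$ stable solutions. The second statement has the same proof.
\end{proof}

Propositions \ref{prop:iso}, \ref{prop:limit} and \ref{prop:count} prove Theorem \ref{th:general}, and with it Theorem \ref{th:stable}.

\section{The second eigenvalue and Theorem \ref{th:all}}

\subsection{Below $\mu_2$}

If $f$ is affine, its slope is less than $\mu_1$ and solutions are unique. Otherwise analyticity and $f'\le\mu_2$ give $f(s+t)-f(s)<\mu_2t$ for $t>0$.

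Let $v$ be the difference of two distinct solutions of $F(u)=g$. If $v^+$ and $v^-$ were both nonzero, testing the equation for $v$ with them would give
\[ \int|\nabla v^\pm|^2<\mu_2\int(v^\pm)^2 . \]
The Rayleigh quotient would be less than $\mu_2$ on their span, contrary to the min-max principle. By the strong maximum principle, the solutions are thus strictly ordered in $\Omega$, and in $\overline\Omega$ for Neumann conditions.

Between two unstable solutions $u_1<u_2$ there is a stable one. This fact goes back to Matano \cite{M}, and we recall a proof. Minimize the energy over the order interval $[u_1,u_2]$. Since both endpoints are solutions, so is the minimizer $u$ (\cite{St}, Section I.2).

By instability, for $i=1,2$ there is a Lipschitz function $\xi_i\ge0$, compactly supported in the Dirichlet case, on which the quadratic form of $DF(u_i)$ is negative. For small $\epsilon>0$, the functions $u_1+\epsilon\xi_1$ and $u_2-\epsilon\xi_2$ lie in the interval and have less energy than $u_1$ and $u_2$ respectively. Hence $u_1<u<u_2$. Small multiples of any such test function, now of arbitrary sign, are then admissible variations of $u$. So $u$ is stable.

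Therefore $j$ unstable solutions force $j-1$ stable ones, and $N(f)\le2N_s(f)+1$.

\subsection{Above $\mu_2$, on a ball}

Let $Y$ be the space of real continuous functions on $\overline\Omega$ which are invariant under the orthogonal maps fixing the first axis and have mean zero on each sphere centered at the origin. For continuous $y$, let $\Pi y$ be $y$ minus its spherical means.

For a continuous radial potential $q$, let $\sigma_1\le\sigma_2\le\cdots$ be the eigenvalues of $-\Delta-q$ with eigenfunctions in $Y$. Separation of variables yields one radial Sturm-Liouville problem for each degree $l\ge1$ of zonal harmonics. Their lowest eigenvalues are simple and strictly increasing in $l$, so $\sigma_1<\sigma_2$. For $q=0$ it is classical that $\sigma_1=\mu_2$.

By (2) there is $s_0$ with $f'(s_0)<\mu_1$, and by hypothesis there is $s_1$ with $f'(s_1)>\mu_2$. For Neumann conditions let $u_i=s_i$, $i=0,1$. For Dirichlet conditions, cut these constants off radially in a thin boundary layer. Set $u_\tau=(1-\tau)u_0+\tau u_1$ and $q=f'(u_\tau)$.

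If the layer is thin enough, $\sigma_1>0$ at $\tau=0$ and $\sigma_1<0$ at $\tau=1$. The gap $\sigma_2-\sigma_1$ is bounded below on $[0,1]$, so $\sigma_1<0<\sigma_2$ at some $\tau_1$.

Consider the compact fixed point problem in $Y$
\[ w=(1-\Delta)^{-1}\big(w+\Pi f(u_\tau+w)\big). \]
It has the solution $w=0$ for all $\tau$. Its Leray-Schauder index is $+1$ at $\tau=0$ and $-1$ at $\tau=\tau_1$. By homotopy invariance, there is a solution $w\ne0$ for some $\tau$.

The function $u=u_\tau+w$ is not radial, but
\[ g=F(u)=-\Delta u_\tau-\big(f(u)-\Pi f(u)\big) \]
is. The rotations of $u$ form a continuum in $F^{-1}(g)$. This completes the proof of Theorem \ref{th:all}.

\section{Proof of Theorem \ref{th:interval}}

Here $\Omega=(0,L)$ and $A=-d^2/dx^2+c$ with $c\ge0$, as in Section \ref{sec:adm}. By Proposition \ref{prop:count}, it suffices to show that $0$ is isolated for the limit system of an arbitrary sequence $u_m$. We split the interval at the points where the potentials $V_m$ concentrate infinite mass. On each part, uniqueness for the initial value problem replaces Lemma \ref{lem:PF}.

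\subsection{Splitting the interval}

The constant sequence $x$ defines a continuous surjection $\pi:K\to[0,L]$. Let $Z$ be the set of points $x\in[0,L]$ such that $\lim\int_JV_m=\infty$ for every neighborhood $J$ of $x$. In the Dirichlet case, add $0$ and $L$ to $Z$. The set $Z$ is closed. On a compact set disjoint from $Z$, the integrals of $V_m$ are bounded for almost all $m$.

Suppose that $\xi_m\in D(A)$ is a bounded sequence with
\begin{equation}\label{eq:energy}
\int_0^L|\xi_m'|^2+V_m|\xi_m|^2\le C\quad\hbox{for almost all } m.
\end{equation}
By the Arzel\`a-Ascoli theorem it converges uniformly along $\UU$ to a continuous function $\xi$, and $[\xi_m]=\xi\circ\pi$. Moreover, $\xi$ vanishes on $Z$ by \eqref{eq:energy}.

Let $J$ be a component of $[0,L]\setminus Z$. We claim that $O_J=\pi^{-1}(J)$ is invariant. Take a continuous $\chi$ with compact support in $J$ and $0\le\chi\le1$. The functions $\xi_m=P_m\chi$ lie between $0$ and $1$ and solve $(A+V_m)\xi_m=V_m\chi$, so they satisfy \eqref{eq:energy}.

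Each component of $[0,L]\setminus J$ meets $\overline J$ at a point of $Z$. On that component $\xi_m$ is convex and, by the boundary condition, bounded by its value at that point. So $\xi$ vanishes off $J$. Every function with compact support in $O_J$ is dominated by a multiple of some $\chi\circ\pi$, and the claim follows.

The functions $(A+V_m)^{-1}1$ also satisfy \eqref{eq:energy}. Thus $P\omega1=\xi^0\circ\pi$, for a continuous $\xi^0$ vanishing on $Z$. By uniform continuity, $\xi^0$ reaches the value $\delta/(2\kappa)$ on finitely many components $J$ only. Let $O$ be the union of the corresponding sets $O_J$.

For the system on $K\setminus O$ we have $\|P\omega\|\le\delta/(2\kappa)$. Hence $\|T_0\|\le1-\delta/2$, and $0$ is isolated there. On $C_0(O)=\bigoplus C_0(O_J)$, the map $\TT$ acts componentwise. By Lemma \ref{lem:split}, it remains to prove that $0$ is isolated for the system on a single $O_J$.

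\subsection{One component}

Let $\alpha=\inf J$. Either $\alpha\in Z$, or $\alpha=0$ and the boundary condition is Neumann. Choose $x_0\in J$ with $0<x_0-\alpha\le\kappa^{-1/2}$, and a point $p\in\pi^{-1}(x_0)$.

\begin{lemma}\label{lem:sturm}
Let $w\in C_0(O_J)$ be real, $\|w\|<B$. If $\phi\in C_0(O_J)$ satisfies $T_w\phi=\phi$ and $\phi(p)=0$, then $\phi=0$.
\end{lemma}

\begin{proof}
We may take $\phi$ real. Write $w=[w_m]$ with $w_m$ real and $\|w_m\|\le\|w\|$, and set $W_m=Q(u_m+w_m)$. By \eqref{eq:harnack}, $W_m$ and $V_m$ are uniformly comparable.

Let $\beta=G_z(\cdot,w)-\kappa\omega=[1-\omega_mW_m]$. By \eqref{eq:res}, the equation $T_w\phi=\phi$ becomes
\[ \phi=\kappa\,(I-P\beta)^{-1}P\omega\,\phi=\kappa\,[(A+W_m)^{-1}]\,\phi . \]
Applying $\kappa(A+W_m)^{-1}$ to a real representative of $\phi$, we get a new representative $\phi_m\in D(A)$. It satisfies \eqref{eq:energy} and
\begin{equation}\label{eq:ode}
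-\phi_m''+(c+W_m-\kappa)\,\phi_m=o(1)\quad\hbox{in } L^\infty .
\end{equation}
So $\phi=\xi\circ\pi$, where $\xi=\lim\phi_m$ vanishes on $Z$ and at $x_0$.

From \eqref{eq:ode}, $-|\phi_m|''\le\kappa|\phi_m|+o(1)$ in the sense of distributions. At $\alpha$, either $\phi_m(\alpha)\to0$ or $\phi_m'(\alpha)=0$. Comparison with a multiple of $(x_0-\alpha)^2-(x-\alpha)^2$ gives
\[ \max_{[\alpha,x_0]}|\phi_m|\le\tfrac12\,\kappa\,(x_0-\alpha)^2\max_{[\alpha,x_0]}|\phi_m|+o(1). \]
Hence $\xi=0$ on $[\alpha,x_0]$.

By the mean value theorem, there are $x_m\in[(\alpha+x_0)/2,\,x_0]$ with $\phi_m(x_m)\to0$ and $\phi_m'(x_m)\to0$. The integrals of $W_m$ are bounded on each compact subset of $J$ for almost all $m$. Gronwall's inequality applied to \eqref{eq:ode} now gives $\xi=0$ on $J$.
\end{proof}

Suppose that $0$ is not isolated for the system on $O_J$. Its nonisolated real fixed points then form a nonempty compact set, by Lemma \ref{lem:basic}. Let $w_*$ maximize $w(p)$ on this set. By Lemma \ref{lem:sturm} we may apply Lemma \ref{lem:arc}, which provides points of the set with larger $w(p)$. This contradiction proves Theorem \ref{th:interval}.

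\section{Appendix: uniformity and local multiplicity}

\subsection{Laplacians}\label{app:lap}

\noindent{\bf Proof of Proposition \ref{prop:lap}:} For Dirichlet conditions, $D(A)$ consists of the $v\in H^1_0\cap L^\infty$ with $\Delta v\in L^\infty$. The heat semigroup is a contraction on $L^\infty$. Domination by the Gaussian kernel and the Li-Yau inequality \cite{LY} give
\[ \|e^{t\Delta}\|_{L^2\to L^\infty}\le(8\pi t)^{-n/4},\qquad \mu_k\ge c_n(k/\mathcal V)^{2/n}. \]
Let $\Pi_k$ be the orthogonal projection on the first $k$ eigenfunctions, and write
\[ R_0=\int_0^\tau e^{t\Delta}\,dt+e^{\tau\Delta}R_0(I-\Pi_k)+e^{\tau\Delta}R_0\Pi_k . \]
On $L^\infty$, the three terms have norms at most $\tau$, $C_\tau/\mu_{k+1}$ and $C_\tau/\mu_1$, where $C_\tau=(8\pi\tau)^{-n/4}\mathcal V^{1/2}$. The last term has rank at most $k$.

Choosing $\tau$ small and then $k$ large proves (U1). We also obtain a bound $\|R_0\|\le E_0(n,\mathcal V)$, so (U2) holds with $a_1=1/(2E_0)$. For a single domain, $r(R_0)=1/\mu_1$, and any $a_1\in(a,\mu_1)$ will do.

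Admissibility follows from the Lax-Milgram lemma and the weak maximum principle. In particular $R_W(W)\le1$, because the constant $1$ is a supersolution.

The same argument gives admissibility of $-\Delta+c$ for Neumann and periodic conditions. There $\|R_0\|=1/c$, and $R_0$ is compact by the $W^{2,p}$ estimates. \qed

\subsection{From an isolated fixed point to a local bound}\label{app:rouche}

\noindent{\bf Proof of Lemma \ref{lem:rouche}:} Let $d=\dim\ker(I-T_0)$. The functionals on $X$ of the form $[w_m]\mapsto\lim\ell_m(w_m)$, with $\ell_m$ a bounded sequence of functionals, separate points. Choose $d$ of them so that $\ell=(\ell^1,\dots,\ell^d)$ is injective on the kernel. Choose $e^i=[e^i_m]$, $1\le i\le d$, spanning a complement of the range of $I-T_0$. For $t\in\CC^d$ write $t\cdot e_m=\sum t_ie^i_m$, and define
\[ \Psi_m(w)=w-\TT_m(w)+\ell_m(w)\cdot e_m . \]

The operator $[D\Psi_m(0)]=I-T_0+\ell(\cdot)\cdot e$ is injective and Fredholm of index zero, hence invertible. Each $D\Psi_m(0)$ is a compact perturbation of the identity. So, for almost all $m$, it is invertible with uniformly bounded inverse.

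The maps $\Psi_m$ are holomorphic and uniformly bounded on a fixed ball around $0$. The inverse function theorem therefore applies with constants independent of $m$. The $\Psi_m$ are injective on a fixed smaller ball, and
\[ w_m(t)=\Psi_m^{-1}(t\cdot e_m) \]
is holomorphic on a fixed ball of $\CC^d$, with $\|w_m(t)\|\le C|t|$. If $d=0$, injectivity ends the proof. Otherwise set
\[ \Phi_m(t)=t-\ell_m(w_m(t)). \]
A fixed point $w$ of $\TT_m$ in a sufficiently small fixed ball equals $w_m(t)$ for $t=\ell_m(w)$, and this $t$ is a zero of $\Phi_m$.

By Montel's theorem, $\Phi_m$ converges locally uniformly along $\UU$ to a holomorphic $\Phi$ with $\Phi(0)=0$. If $\Phi(t)=0$, then $w=[w_m(t)]$ is a fixed point of $\TT$ with $\ell(w)=t$ and $\|w\|\le C|t|$. Since $0$ is an isolated fixed point, it is an isolated zero of $\Phi$.

Take a closed ball centered at $0\in\CC^d$ containing no other zero of $\Phi$. For almost all $m$, $|\Phi_m-\Phi|<|\Phi|$ on its boundary. By Rouch\'e's theorem in several variables \cite{L}, $\Phi_m$ and $\Phi$ then have the same finite number of zeros in the ball, counted with their positive multiplicities. This bounds the number of fixed points of $\TT_m$ in a fixed ball around $0$. \qed

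\end{document}
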